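# GW150914: Significance beyond the time-shift limit from the pooled ranks of single-detector triggers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binary black hole merger GW150914 was announced with a false alarm rate below 1 per 203 000 years ($5.1\sigma$), later improved to $5.3\sigma$. Both values are resolution limits of the time-shift method. We derive a false alarm bound for Poisson noise transients with arbitrary rates, waveforms and loudness distributions. For $D$ detectors it is smaller than the time-shift limit by a factor $D^D/D!$, and it extends to runs whose length depends on the data. We prove that no procedure that is valid for all such noise and detects all sufficiently loud signals has a smaller constant. Applied to the original 16 days and the original blind statistic, the bound gives $5.6\sigma$. Published 2015–2017 trigger lists, whose ranking statistic was not blind, provide a longer background. With them the false alarm rate is below 1 per $3\times10^8$ years, or $6.3\sigma$ for the original observation period.

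## I. INTRODUCTION

On September 14, 2015, the LIGO detectors at Hanford (H1) and Livingston (L1) recorded GW150914. The LIGO and Virgo Collaborations assessed it in 16 days of coincident data by shifting the triggers of one detector against those of the other [1]. No shifted coincidence was as loud. Their PyCBC analysis therefore reported the smallest false alarm probability it could resolve, $\mathcal F<2\times10^{-7}$. The full first observing run (O1) gave $7.5\times10^{-8}$ and a false alarm rate below $6.0\times10^{-7}\,\mathrm{yr}^{-1}$ [2]. We know of no stronger time-shift result for this event.

The GstLAL analysis builds a model of the trigger distribution. It gave $1.4\times10^{-11}$ in Ref. [1] and a rate below $10^{-7}\,\mathrm{yr}^{-1}$ in Ref. [3]. The first figure assumes that noise is spread evenly over groups of about a thousand templates. Without this assumption the Collaborations estimated a floor of order $10^{-8}$, and they adopted the time-shift value as their result. We ask how much significance can be established with no model of the shape or loudness of noise transients.

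We rank the transients of all detectors in one list. Suppose that the top two entries from a time $T$ come from different detectors and coincide to within $\pm w$. We show that noise produces such coincidences at a rate of at most $w/T^2$, half the smallest rate that time shifts can resolve. If the pair has stayed at the top for a time $S$, then $w/S$ is a valid false alarm probability for a run of unlimited length. We also find the exact limits on any other procedure. Our numerical results use published trigger values only; we have not reanalyzed strain data.

The closest earlier studies are those of Wąs *et al.* [4] and Capano *et al.* [5], who examined time shifts for Poisson triggers, including the use of all possible shifts. Liang *et al.* [6] bounded the error of time shifts for more general stationary data of fixed length. These works do not go below the time-shift limit.

The idea that an unconditional test can improve on a conditional one goes back to Barnard [7]. Vovk [8] found a gain of a factor $e$ in conformal prediction, and our constant $e^{-D}$ in Sec. IV is its analogue. We also draw on the use of single-detector ranks [9], on the observation that noise occurring about once per run cannot be excluded [10,11], on off-source backgrounds [12], and on time-uniform inference [13].

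Section II describes the noise model. Section III derives the bound and Sec. IV shows that it is optimal. Section V applies it to GW150914. The appendices treat varying noise rates and clustered triggers.

## II. SEARCH DESCRIPTION

Time is measured as accumulated live time of a network of $D\ge2$ detectors. The output of each detector is a list of *transients* $(t,m)$. The mark $m$ holds everything recorded about the transient other than its time, such as its waveform and its triggers in all templates. A fixed function $x(m)>0$ gives its *loudness*, for example the largest re-weighted signal-to-noise ratio $\hat\rho$ among those triggers. Our analysis uses only the order of the loudness values.

We assume that the noise transients of the detectors are independent Poisson processes with intensities
$$
dt\,\nu_d(dm),\qquad d=1,\dots,D, \tag{1}
$$
as in Refs. [4,5]. The finite measures $\nu_d$ are unknown and arbitrary. They may differ between sites and may include exact copies of merger waveforms.

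A *coincidence* is a set of transients $(t_d,m_d)$, one from each detector, that passes a timing test. Its *epoch* is $t=t_1$. We require only that, for given marks and epoch, the accepted values of $(t_2,\dots,t_D)$ have volume at most $v$. For two detectors we write $v=2w$. The search of Ref. [1] used $w=15$ ms.

The *pooled rank* of a coincidence at time $T$ is $D$ plus the number of other transients in $[0,T]$, in any detector, that are at least as loud as its quietest member. The rank cannot decrease as $T$ grows. A coincidence of rank $D$ is said to *lead*.

A reported false alarm probability $\mathcal F$ is *valid* if $P(\mathcal F\le\alpha)\le\alpha$ for every $\alpha$ and every noise model (1).

For comparison, consider cyclic time shifts of two trigger lists of duration $T$. Any pair of triggers is coincident for a fraction $2w/T$ of all shifts. The fraction of shifts that give an event at least as loud as the candidate is thus never less than $2w/T$. We call this the time-shift limit. For $D$ detectors it is $v/T^{D-1}$.

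## III. POOLED-RANK ANALYSIS

Fix an integer $n\ge D$ and a measurable function $\tau(t)\in(0,\infty]$. A coincidence with epoch $t$ is assessed at time $\tau(t)$, or ignored if $\tau(t)=\infty$. Let $Z$ be the number of noise coincidences whose rank is at most $n$ when they are assessed. *For every noise model (1),*
$$
P(Z\ge1)\le\langle Z\rangle\le
\frac{n!\,v}{(n-D)!\,D^D}\int_0^\infty\frac{dt}{\tau(t)^D}. \tag{2}
$$

To derive this, let
$$
R(y)=\sum_{d=1}^D\nu_d\{m:x(m)\ge y\} \tag{3}
$$
be the network rate of transients with loudness at least $y$. We use the multivariate Mecke equation (Ref. [14], Theorem 4.4). It states that the mean of a sum over tuples of distinct Poisson points is an integral over their intensities, in which the remaining points are again the original Poisson process.

For given marks $m_1,\dots,m_D$, the number of other transients that count toward the rank at time $T$ is therefore Poisson with mean $Tr$. Since $R$ is nonincreasing,
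$$
r=R\big(\min_d x(m_d)\big)=\max_d R(x(m_d)).
$$
The probability that this number is at most $n-D$ is $\int_r^\infty g_T(u)\,du$, where
$$
g_T(u)=T\,\frac{(Tu)^{n-D}}{(n-D)!}\,e^{-Tu}. \tag{4}
$$
The integral over $t_2,\dots,t_D$ contributes at most $v$. Hence $\langle Z\rangle\le v\int_0^\infty J(\tau(t))\,dt$, where $J(\infty)=0$ and
$$
J(T)=\int\prod_d\nu_d(dm_d)\int_r^\infty g_T(u)\,du
=\int_0^\infty g_T(u)\prod_d a_d(u)\,du. \tag{5}
$$
Here $a_d(u)=\nu_d\{m:R(x(m))\le u\}$, and we have exchanged the order of nonnegative integrals.

The set $I=\{y:R(y)\le u\}$ is either empty or an increasing union of half-lines $[y,\infty)$ with $y\in I$. Each of these half-lines carries a network rate of at most $u$, so $\sum_d a_d(u)\le u$. The inequality of arithmetic and geometric means gives $\prod_d a_d(u)\le(u/D)^D$. Therefore
$$
J(T)\le\int_0^\infty g_T(u)\Big(\frac uD\Big)^D du=\frac{n!}{(n-D)!\,(DT)^D}, \tag{6}
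$$
which proves Eq. (2). The argument allows ties in loudness. Adding real signals to the lists can only raise ranks, so the bound on pure-noise coincidences also holds in their presence.

We use Eq. (2) in three ways, stated for two detectors.

**Fixed observation and background times.** Candidates are sought in $[0,T_f]$ and ranked against $[0,T]$, with $T\ge T_f$. If $n$ is the smallest rank found, then
$$
\mathcal F=\binom n2\frac{wT_f}{T^2} \tag{7}
$$
is valid. To see this, take $\tau(t)=T$ for $t\le T_f$ and $\tau(t)=\infty$ otherwise. Then apply Eq. (2) with the largest $n$ for which Eq. (7) is at most $\alpha$.

The false alarm rate is $\mathcal F/T_f$. As with time shifts, it refers to noise events that the procedure would rank this highly. It is not a confidence limit on the noise rate above a fixed loudness.

**Background of data-dependent length.** For a leading coincidence, $\mathcal F=wT_f/T^2$ remains valid when $T$ is chosen after looking at the data. A value $\mathcal F\le\alpha$ requires $T\ge T_\alpha=(wT_f/\alpha)^{1/2}$. A coincidence that leads at such a time also leads at $T_\alpha$. By Eq. (2), this has probability at most $\alpha$.

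**Open-ended observation.** If a coincidence with epoch $t$ still leads at time $t+S$, assign it
$$
\mathcal F=\frac wS. \tag{8}
$$
This can be at most $\alpha$ only if the coincidence leads at $\tau(t)=t+w/\alpha$. The probability that any noise coincidence in an infinitely long run ever reaches this value is at most
$$
w\int_0^\infty\frac{dt}{(t+w/\alpha)^2}=\alpha. \tag{9}
$$
Equation (8) is thus valid under every stopping rule.

For a leading coincidence with $T_f=T$, Eq. (2) is $D!/D^D$ times the time-shift limit. The gain is 2, 4.5 and 10.7 for two, three and four detectors. It arises because time shifts hold the loudness values fixed. They give no weight to the fact that the loudest transients in the network came from *different* detectors. For two detectors, Poisson noise does this at most half the time.

## IV. LIMITS ON ANY ANALYSIS

We now consider an arbitrary, possibly randomized, procedure that uses all the times and marks in $[0,T]$. Suppose it raises an alarm with probability at most $\alpha$ for every noise model (1).

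Let $A\subset[0,T]^D$ be the set of allowed arrival times, and let $V=|A|/T^D$. Apart from edge corrections, $V=vT_f/T^D$. A *signal* adds to each detector a transient with a specified mark $m_d(x_d)$ of loudness $x_d$, at times drawn uniformly from $A$. Let $\beta$ be the probability of an alarm when the signal is present. We consider three requirements, from the most to the least demanding in scope:

1. For every noise model with finitely many distinct marks, $\beta\to1$ as $\min_dx_d\to\infty$.
2. The same limit is required only when the ratios $x_d/x_{d'}$ stay bounded.
3. There is one noise model and one signal for which $\beta=1$.

*The smallest $\alpha$ compatible with requirement $i$ is exactly $c_iV$, where*
$$
c_1=\frac{D!}{D^D},\qquad
c_2=\max_{\lambda>0}\frac{(\lambda/D)^D}{e^\lambda-1},\qquad
c_3=e^{-D}. \tag{10}
$$
For two detectors these constants are $0.5$, $0.162$ and $0.135$. Time shifts have the constant 1.

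We first prove the lower bounds. For requirement 3, add to the given noise a Poisson population of copies of $m_d(x_d)$, with mean number one in each detector. The result is another model of the form (1). With probability $e^{-D}V$, each detector has exactly one copy and the times lie in $A$. The data are then distributed as the original noise plus the signal. Thus $\alpha\ge e^{-D}V$.

For requirements 1 and 2, fix $\epsilon,\lambda>0$ and an integer $K$. We choose loudness levels $y_1<\dots<y_K$ in turn. Let $N_k$ be the noise in which detector $d$ has the marks $m_d(y_1),\dots,m_d(y_k)$, each with mean number $\lambda/D$ in $[0,T]$. The noise $N_0$ is empty.

Choose $y_k$ so large that $\beta\ge1-\epsilon$ in the noise $N_{k-1}$. Under requirement 1 we can arrange this for all signals with $\min_dx_d\ge y_k$. Under requirement 2 we can arrange it for the signal with every $x_d=y_k$.

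Now run the procedure on the pure noise $N_K$. For requirement 1, let $E_k$ be the event that levels $k,\dots,K$ together hold exactly one transient in each detector, that their times lie in $A$, and that at least one is at level $k$. These events are disjoint. Given $E_k$, the data are distributed as $N_{k-1}$ plus a signal that is detected with probability at least $1-\epsilon$. Consequently
$$
\alpha\ge(1-\epsilon)\sum_{k=1}^K P(E_k). \tag{11}
$$
Writing $j=K-k+1$, we have
$$
P(E_k)=V e^{-j\lambda}(\lambda/D)^D\left[j^D-(j-1)^D\right]. \tag{12}
$$
For $(j-1)\lambda\le u\le j\lambda$, we have $e^{-j\lambda}\ge e^{-\lambda}e^{-u}$. Letting $K\to\infty$ gives
$$
\alpha\ge(1-\epsilon)\frac{Ve^{-\lambda}}{D^D}\int_0^\infty e^{-u}Du^{D-1}du
=(1-\epsilon)e^{-\lambda}c_1V. \tag{13}
$$
Since $\epsilon$ and $\lambda$ are arbitrary, $\alpha\ge c_1V$.

For requirement 2, demand in $E_k$ that all $D$ transients be at level $k$. Then $P(E_k)=Ve^{-j\lambda}(\lambda/D)^D$. Summing the geometric series in Eq. (11), letting $\epsilon\to0$ and maximizing over $\lambda$ gives $\alpha\ge c_2V$.

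It remains to attain the three values. For requirement 1, raise an alarm when a coincidence with times in $A$ leads. By Eq. (6), the false alarm probability is at most $|A|J(T)\le c_1V$. Every signal louder than all the noise is detected.

For requirement 2, draw $U$ uniformly from $[0,1]$ and place each transient in the cell $\lfloor U+\sqrt{\ln(1+x)}\rfloor$. Raise an alarm when the highest occupied cell holds exactly one transient per detector, with times in $A$. Given $U$, let $\lambda_{kd}$ be the mean count of detector $d$ in cell $k$, and let $\lambda_k=\sum_d\lambda_{kd}$. Let $q_k$ be the probability that all higher cells are empty. The false alarm probability is
$$
V\sum_kq_ke^{-\lambda_k}\prod_d\lambda_{kd}
\le c_2V\sum_kq_k(1-e^{-\lambda_k})\le c_2V. \tag{14}
$$
The last step holds because $q_k(1-e^{-\lambda_k})$ is the probability that $k$ is the highest occupied cell. As a signal grows with bounded loudness ratios, the differences between its values of $\sqrt{\ln(1+x_d)}$ tend to zero. With probability tending to one, it then occupies a single cell above all the noise.

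For requirement 3, fix a threshold. Raise an alarm when each detector has exactly one transient above it, with times in $A$. If the mean counts above threshold are $\lambda_d$, the false alarm probability is $V\prod_d\lambda_de^{-\lambda_d}\le e^{-D}V$. Detection is certain when the threshold separates the noise from the signal. This completes the proof of Eq. (10).

The pooled rank is therefore optimal for loud signals with unrestricted amplitude ratios. With two detectors and a given $A$, even a threshold chosen with knowledge of both signal and noise gains only a further factor $e^2/2\simeq3.7$. We do not apply the last two rules to GW150914, because their boundaries would now be chosen with its loudness known.

## V. SEARCH RESULTS

Table I collects the results. Significances are one-sided Gaussian equivalents.

**The original data.** Section V of Ref. [1] reports triggers with $\hat\rho=19.5$ in H1 and $13.3$ in L1, separated by 7.1 ms. It states that they exceed all other single-detector triggers in the analysis. This agrees with Ref. [15], which finds the longer noise tail in L1. GW150914 therefore leads at $T=384$ hr; Appendix B gives the details of this reading. The statistic and the 15 ms window were both fixed before the event. Equation (7) gives
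$$
\mathcal F=\frac{0.015\ \mathrm s}{1.38\times10^6\ \mathrm s}=1.1\times10^{-8}\qquad(5.6\sigma). \tag{15}
$$

This is 20 times smaller than the value obtained in Ref. [1] from the same data. A factor 3 comes from needing no trials factor for search classes. A factor $10/3$ comes from replacing the 0.1 s shift step with the 30 ms window. The authors of Ref. [1] noted that their bound was conservative. The remaining factor 2 is beyond the reach of time shifts.

The length of this data set was decided after GW150914 had been seen [15]. Equation (8) removes any dependence on that decision. The period began on September 12 at 00:00 UTC, less than 58 hr before the event. Hence $S>325$ hr and $\mathcal F<1.3\times10^{-8}$.

**The 2015–2017 background.** Nitz *et al.* [11] searched each LIGO detector separately for binary black holes in the first two observing runs. They clustered triggers over 10 s and ranked them with a statistic $\Lambda_s$. Their Table 1 lists the loudest transients at each site, including those they attribute to noise. Pooling the two lists gives the following top entries.

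| Position | Transient | Detector | $\Lambda_s$ |
|---|---|---|---|
| 1 | GW150914 | H1 | 57.72 |
| 2 | GW170814 | L1 | 34.35 |
| 3 | GW150914 | L1 | 32.78 |
| 4 | GW170608 | H1 | 21.58 |
| 5 | GW170809 | L1 | 20.12 |

GW150914 thus led until August 14, 2017. By Sec. III, we may end the background before that date without penalty.

The times in Ref. [11] are given to 10 ms. We accept a pair if its tabulated times differ by at most one unit. This admits every delay up to 10 ms. For a given H1 time it accepts exactly 30 ms of L1 times, so again $w=15$ ms. GW150914 passes, with GPS times 1126259462.43 and 1126259462.42.

Reference [11] quotes 173 days of multi-detector time. Virgo observed only from August 1 until the run ended on August 25, 2017 [3]. At least 148 days of H1–L1 time therefore precede August 1. We take $T=140$ days, allowing 8 days for rounding and vetoed data. The false alarm rate is then
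$$
\frac{w}{T^2}<3.3\times10^{-9}\ \mathrm{yr}^{-1}. \tag{16}
$$
This is about 1500 times below the bound of Ref. [1] and 180 times below that of Ref. [2]. The longer background supplies a factor 77 of the gain over Ref. [1]. For the 16-day observation period, $\mathcal F<1.5\times10^{-10}$, or $6.3\sigma$. Ending the background at the end of the run instead gives $n=3$ in Eq. (7), and $\mathcal F<4.3\times10^{-10}$.

**TABLE I.** Bounds for GW150914. Our rates and probabilities are rounded up, and our significances are computed before rounding. For O1 we use $T_f\le52$ days.

| Analysis | Observation period | Background | Rate (yr$^{-1}$) | $\mathcal F$ | Significance |
|---|---|---|---|---|---|
| Time shifts [1] | 16 d | 16 d | $5\times10^{-6}$ | $2\times10^{-7}$ | $5.1\sigma$ |
| Time shifts [2] | O1 | O1 | $6.0\times10^{-7}$ | $7.5\times10^{-8}$ | $5.3\sigma$ |
| Pooled $\hat\rho$ | 16 d | 16 d | $2.5\times10^{-7}$ | $1.1\times10^{-8}$ | $5.60\sigma$ |
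| Pooled $\hat\rho$ | unlimited | $S=325$ hr | – | $1.3\times10^{-8}$ | $5.57\sigma$ |
| Pooled $\Lambda_s$ | 16 d | 140 d | $3.3\times10^{-9}$ | $1.5\times10^{-10}$ | $6.31\sigma$ |
| Pooled $\Lambda_s$ | O1 | 140 d | $3.3\times10^{-9}$ | $4.7\times10^{-10}$ | $6.12\sigma$ |
| Pooled $\Lambda_s$ | unlimited | $S=137.5$ d | – | $1.3\times10^{-9}$ | $5.96\sigma$ |

All of our entries assume the Poisson model, which we have not tested on the data. The $\Lambda_s$ entries rest on two further assumptions.

First, they treat $\Lambda_s$ as a fixed function. In fact it was designed after GW150914 was known and includes fits to quiet triggers from the same runs. Choosing among $M$ fixed statistics multiplies the bound by at most $M$, and Eq. (16) still improves on Ref. [2] for $M\le180$.

Second, they take the noise distribution to be the same in both runs. Appendix A gives the correction if it is not. Equation (15) needs neither assumption.

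We do not reach the GstLAL value of $1.4\times10^{-11}$, and Sec. IV shows why. Consider any procedure that is valid for all noise models (1) and accepts a given pair of waveforms at every delay within $\pm10$ ms. With the 17 days that GstLAL analyzed, it cannot report less than $e^{-2}(20\ \mathrm{ms})/(17\ \mathrm d)\simeq1.8\times10^{-9}$. A smaller value requires more assumptions about the noise, more data, or the rejection of some delays.

## VI. CONCLUSION

Ranking the transients of all detectors together gives false alarm probabilities below the time-shift limit without a model of their shape or loudness. The method has no tunable loudness threshold, permits observation times that depend on the data, and has the optimal constant for loud signals with unrestricted amplitude ratios. It raises the significance of GW150914 from $5.1\sigma$ to $5.6\sigma$ on the original data. With the later, non-blind trigger lists as background, it gives $6.3\sigma$ and a false alarm rate below 1 per 300 million years.

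## APPENDIX A: TIME-DEPENDENT NOISE RATES

Replace Eq. (1) by the intensity $dt\,\nu_{d,t}(dm)$, and define the average $\bar\nu_{d,T}=T^{-1}\int_0^T\nu_{d,t}\,dt$. Suppose that $\nu_{d,t}\le k_d(t,T)\,\bar\nu_{d,T}$. Let $\kappa(t)$ be an upper bound on $\prod_dk_d(t_d,\tau(t))$ over all coincidences with epoch $t$.

The Poisson mean that determines the rank at time $T$ depends only on the $\bar\nu_{d,T}$. In the Mecke integral, the product of the intensities is at most $\kappa(t)\prod_d\bar\nu_{d,\tau(t)}$. Equation (6) applies to these averages. For leading coincidences we obtain
$$
\langle Z\rangle\le\frac{D!\,v}{D^D}\int_0^\infty\frac{\kappa(t)}{\tau(t)^D}\,dt. \tag{A1}
$$
The bound is multiplied by a weighted time average $\bar\kappa$ of $\kappa$. The rate histories may also be random and correlated between sites. In that case we condition on them and then take the mean of Eq. (A1).

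Equation (15) stays above $5\sigma$ for $\bar\kappa\le26$. As an extreme case of improving detectors, suppose that all noise transients occurred at a steady rate during the first 16 days and never again. Then $\bar\kappa=(140/16)^2$, and the $6.3\sigma$ bound reduces to the value in Eq. (15).

## APPENDIX B: CLUSTERED TRIGGERS

One disturbance produces triggers in many templates. We count them as one transient and store their time offsets in its mark. Given two transients, select the pair of their triggers that share a template and have the largest combined statistic. Call the transients coincident if these two triggers lie within $\pm w$. For given marks and epoch this accepts an interval of length $2w$, as Sec. II requires.

We take the pair reported in Ref. [1] to be the pair so selected for GW150914. We also take it that no unrelated transient at either site reaches $\hat\rho=13.3$. Both follow from the statement in Sec. V of that paper. If that statement were meant only for each detector separately, Eq. (15) would double to $2.2\times10^{-8}$. This is because the time of the loudest L1 transient is uniform and independent of the marks and of the H1 data, so it falls in the accepted interval with probability at most $2w/T$.

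Transients may also arrive in storms. Suppose that each storm lasts less than a time $b$, and that only the loudest members of the storms are known to obey Eq. (1). Consider a coincidence that leads at $T$ and whose members lie in $[b,T-b]$. The storm of each member is contained in $[0,T]$, so that member is the loudest of its storm. The coincidence therefore also leads in the Poisson process of storm maxima. Equation (2) with $n=D$ holds for such coincidences, whatever the internal structure of the storms.

## REFERENCES

[1] B. P. Abbott *et al.*, Phys. Rev. D **93**, 122003 (2016), arXiv:1602.03839.

[2] B. P. Abbott *et al.*, Phys. Rev. X **6**, 041015 (2016), arXiv:1606.04856.

[3] B. P. Abbott *et al.*, Phys. Rev. X **9**, 031040 (2019), arXiv:1811.12907.

[4] M. Wąs *et al.*, Class. Quantum Grav. **27**, 015005 (2010), arXiv:0906.2120.

[5] C. Capano *et al.*, Phys. Rev. D **96**, 082002 (2017), arXiv:1601.00130.

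[6] R. Liang, S. Dyson, R. F. Barber, and D. E. Holz, arXiv:2512.17372.

[7] G. A. Barnard, Nature **156**, 177 (1945).

[8] V. Vovk, arXiv:2503.02803.

[9] T. Venumadhav *et al.*, Phys. Rev. D **100**, 023011 (2019), arXiv:1902.10341.

[10] T. A. Callister *et al.*, Class. Quantum Grav. **34**, 155007 (2017), arXiv:1704.00818.

[11] A. H. Nitz, T. Dent, G. S. Davies, and I. Harry, Astrophys. J. **897**, 169 (2020), arXiv:2004.10015.

[12] A. R. Williamson *et al.*, Phys. Rev. D **90**, 122004 (2014), arXiv:1410.6042.

[13] H. Robbins, Ann. Math. Statist. **41**, 1397 (1970).

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[15] B. P. Abbott *et al.*, Class. Quantum Grav. **33**, 134001 (2016), arXiv:1602.03844.
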